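\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\title{On the largest packings of disks with kissing radius $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\ch}{ch}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\maketitle

\begin{abstract}
How many congruent disks can be packed in the plane so that each is joined to one fixed disk by a chain of at most $n$ contacts? The hexagonal arrangement is optimal for $n=2$ by a theorem of Fejes T\'oth and Heppes, and for $n=3$ by a theorem of Golovanov, who left the case $n=4$ open. We prove that the answer for $n=4$ is $61$, again the hexagonal value. We also construct packings that beat the hexagonal arrangement for every $n\ge8$.
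\end{abstract}

\section{Introduction}

By a \emph{packing} we mean a finite family of disks of unit diameter in the plane with disjoint interiors. We identify disks with their centers. Thus a packing is a set of points with mutual distances at least $1$, and two points \emph{touch} if their distance is exactly $1$. The \emph{kissing distance} is the distance in the graph of touching pairs. A packing has \emph{kissing radius $n$} if all its points are within kissing distance $n$ of one of them, the \emph{source}. Let $f(n)$ be the largest size of such a packing.

The triangular lattice shows that $f(n)\ge 3n(n+1)+1$, and the equality $f(1)=7$ says that the kissing number of the plane is $6$. L.~Fejes T\'oth and A.~Heppes~\cite{FH} introduced the two-layer problem and proved $f(2)=19$. Their conjecture $f(3)=37$, recorded in~\cite{FL}, was proved by A.~Golovanov~\cite{G}, whose paper ends with the question whether $f(4)=61$. Our main result answers it.

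\begin{theorem}\label{t:main} $f(4)=61$.
\end{theorem}

The lattice is not optimal for large $n$: the formula $f(n)=(2\pi/\sqrt3+o(1))n^2$ is announced in~\cite{G}. As we recall, this formula goes back to L.~Fejes T\'oth~\cite{FT}, together with an example that beats the lattice for $n=14$. We could not consult that paper, and nothing below depends on it. We show that the lattice loses already for $n=8$.

\begin{theorem}\label{t:example} For every $n\ge 8$ we have $f(n)\ge 3n(n+1)+1+(n-7)$.
\end{theorem}

Several tools come from~\cite{G}: sparse-centered curves and the bound on their length, the traversal of the tree of parents, its division at the far points of the second layer, and the telescoping sums of angles. The new ingredient is the treatment of the last layer. We bound its size in an extremal packing by the cost of a closed route through the third layer. Such a route may skip some disks and jump over narrow inlets.

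In Section~2 we fix notation, state two key lemmas and derive Theorem~\ref{t:main} from them. Section~3 proves the first lemma. For the second one we build curves (Section~4), reduce the lemma to a local inequality (Section~5), and prove this inequality (Section~6). Theorem~\ref{t:example} is proved in Section~7. Some elementary estimates are postponed to Appendix~A.

\section{Proof of Theorem \ref{t:main} modulo the key lemmas}

\subsection{Definitions}

Everywhere except in Section~7, \textbf{angles and lengths of curves are measured in units of $\pi/3$}. So a full turn is $6$, a unit circle has length $6$, and $\cos 1=1/2$. Distances between points keep their usual meaning. We write $e(t)$ for the unit vector of direction $t$, and $B(v)$ and $S(v)$ for the open disk and the circle of radius $1$ about $v$.

Let $\ch(t)=2\sin(t/2)$ be the chord of an arc of length $t$, and let $\delta\colon[0,2]\to[0,3]$ be its inverse. Put $\kappa(d)=(3-\delta(d))/2$, so that $d=2\cos\kappa(d)$. If $|vv'|=d$, then $B(v')$ covers exactly those points of $S(v)$ whose direction differs from that of $v'-v$ by less than $\kappa(d)$. Put $\mu(t)=\lfloor t\rfloor+\ch(t-\lfloor t\rfloor)$ and $\lambda=\mu^{-1}$. For $d\ge1$ put
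\[
\eta(d)=1-\kappa\big(\min(d,\sqrt3)\big)\in[0,\tfrac12],\qquad
c(d)=\begin{cases}\delta(d),& d\le2,\\ 3+\frac6\pi(d-2),& d\ge 2.\end{cases}
\]
We abbreviate $\eta(|ab|)$ to $\eta(ab)$, and likewise for the other functions.

Following~\cite{G}, a curve is \emph{sparse-centered} if it consists of finitely many counterclockwise arcs of unit circles, and any two of their centers coincide or are at least $1$ apart. All curves below are of this kind.

\begin{lemma}[{\cite[Lemma 2.1]{G}}]
A sparse-centered curve whose endpoints are at least $1$ apart has length at least $1$ (that is, $\pi/3$ in the usual units).
\end{lemma}

\begin{corollary}\label{c:curve}
The endpoints of a curve of length $t$ are at most $\mu(t)$ apart.
\end{corollary}

\begin{proof}
By subdivision and continuity we may assume $t<1$. We argue as in~\cite{G}. If two points of the curve have equal radius vectors, their difference equals the difference of their centers. It is shorter than $1$, hence zero, and we can cut out a loop, reducing the number of arcs. So we may assume that different arcs have non-overlapping sets of directions. The chord is then the integral of the unit vector over a set of directions of measure at most $t$, and has length at most $\ch(t)$.
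\end{proof}

The following two claims are proved in Appendix~A.

\begin{claim}\label{c:num}
We have $t\le\mu(t)\le t+0.02$, and $\lambda(d)-\frac3\pi d$ is nondecreasing. For $d\ge1$:
\begin{enumerate}[label=(\alph*),nosep]
\item $c(d)\le2\lambda(d)-1\le 2d-1$;
\item $2c(d)\le3\lambda(d)-1$ if $\lambda(d)\le\frac{11}6$, and $2\min(c(d),2)\le3\lambda(d)-1$ always;
\item $c(d)\le3\lambda(d)-3$ if $d\ge\sqrt3$, and $c(d)\le4\lambda(d)-5$ if $\lambda(d)\ge\frac{11}6$.
\end{enumerate}
\end{claim}

\begin{claim}\label{c:tri}
Let $a,b,z,z'$ be points with mutual distances at least $1$. All angles here are unsigned.
\begin{enumerate}[label=(\alph*),nosep]
\item $\angle azb+|\eta(az)-\eta(bz)|\le c(ab)$.
\item Suppose $|az|\le|az'|$ and $\angle zaz'<1-\eta(az)-\eta(az')$. Then $|az'|>\sqrt3$, and the angles of the triangle $azz'$ at $a$ and $z'$ are less than $\frac12$.
\item $\angle azz'+\angle zz'b-2-\eta(az)-\eta(bz')\le c(ab)$.
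\item If $|ab|=1$ and $|zz'|<\sqrt3$, then the segments $ab$ and $zz'$ are disjoint.
\item If $|az|=r\le\sqrt3$, $|bz|=1$ and $\angle azb=\kappa(r)+\varepsilon$ with $0\le\varepsilon\le1$, then $c(ab)\le c(r)+\varepsilon$.
\end{enumerate}
\end{claim}

\subsection{Outline of the proof of Theorem \ref{t:main}}

The source $o$ is the origin, and a \emph{$k$-disk} is a point at kissing distance $k$ from it. Among the packings of kissing radius $4$ and size $f(4)\ge61$, choose a packing $X$ with the fewest $4$-disks. Let $H$ be the set of its $0$-, $1$- and $2$-disks, let $Y$ and $Z$ be the sets of its $3$- and $4$-disks, and put $K=H\cup Y$. There are at least two $2$-disks, since otherwise $|X|\le1+6+1+5+25$.

For each $k$-disk with $k>0$, choose a touching $(k-1)$-disk as its \emph{parent}. This gives a plane tree with unit edges. Its counterclockwise traversal orders $Y$ cyclically.

Call $y\in Y$ \emph{buried} if $S(y)\subset\bigcup_{v\in K}B(v)$. For $a,b\in K$, take the minimum of $\sum c(v_{i-1}v_i)$ over all sequences $a=v_0,\dots,v_n=b$ of distinct points of $K$, and let $c^*(a,b)$ be the smaller of this minimum and $4$. Then $c^*$ is a metric. The \emph{cost} of a sequence of points of $K$ is its length in this metric. A \emph{route} is a closed sequence that has a subsequence listing all non-buried $3$-disks in their cyclic order.

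\begin{lemma}\label{l:outer}
If some route has cost $L$, then $|Z|\le L+6$.
\end{lemma}

\begin{lemma}\label{l:inner}
There is a route whose cost $L$ satisfies $|K|+L<56$.
\end{lemma}

\begin{proof}[Deriving Theorem~\ref{t:main} from the lemmas]
We get $f(4)=|K|+|Z|<62$, and the lattice gives $f(4)\ge61$.
\end{proof}

\section{Proof of Lemma \ref{l:outer}}

Let $Y^*=\{y_1,\dots,y_m\}$ be the non-buried $3$-disks in cyclic order. The parent of every $4$-disk lies in $Y^*$. By the triangle inequality it suffices to prove
\begin{equation}\label{e:outer}
|Z|\le6+\sum_{i=1}^m c^*(y_i,y_{i+1}).
\end{equation}

Fix a Delaunay triangulation of $X$. It contains all edges of the tree, because the closed disk having such an edge as a diameter contains no third point of $X$.

Suppose that $v\in X'\subset X$ and $S(v)$ is covered by the disks $B(v')$ with $v'\in X'$. Then the Voronoi cell of $v$ in $X'$ lies in $B(v)$. Hence $v$ is surrounded by Delaunay triangles of $X'$, all of circumradius less than $1$. Such a triangle has sides less than $2$ and angles in $(\frac12,2)$, and it is covered by the open unit disks about its vertices. Since $|X|$ is maximal, all this applies to $X'=X$ and every $v\in K$.

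\begin{observation}\label{o:convex}
If $z\in Z$ is not on the boundary of the convex hull of $X$, then it is interior to the convex hull of its Delaunay neighbors from $Y^*\cup Z$.
\end{observation}

\begin{proof}
Put $X'=X\setminus\{z\}$. For every $v\in K\setminus Y^*$, the circle $S(v)$ is covered by the open unit disks about $X'$. For buried $v$ this holds by definition. For $v\in H$, moving $z$ to an uncovered point of $S(v)$ would give a packing with fewer $4$-disks.

A Delaunay triangulation of $X'$ is obtained by retriangulating the star of $z$. The one or two new triangles containing $z$ have circumradius at least $1$, so none of their vertices is in $K\setminus Y^*$. These vertices are neighbors of $z$, and $z$ is interior to the union of the triangles.
\end{proof}

\begin{observation}\label{o:hole}
Let $ab$ be a Delaunay edge with $a,b\in K$. Suppose that the cycle formed by $ab$ and the tree encloses a point $z\in Z$. Then it encloses exactly one further point $y$ of $X$, the points $a,y,b$ are consecutive in $Y^*$, and $c^*(a,y)+c^*(y,b)\ge c^*(a,b)+1$.
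\end{observation}

\begin{proof}
Both triangles at $ab$ have circumradius less than $1$. By the Delaunay property, every other point of $X$ therefore sees $ab$ at an angle less than both $2$ and $3-\delta(ab)/2$. Let $p$ be the point with $|pa|=|pb|=1$ on the outer side of $ab$. By the second bound, the points of $X$ on the other side of the line $ab$ lie outside $B(p)$. Replacing $ab$ by $apb$ in the cycle gives a closed polygonal line $\Pi$ with at most $8$ unit sides.

Let $v\in X$ be enclosed. A ray from $v$ first meets the cycle either in a unit edge or in $ab$, and in the latter case it goes on to meet $ap$ or $pb$. Either way it meets a side of $\Pi$ whose ends are at distance at least $1$ from $v$. One of these ends is within angle $\frac12$ of the ray. Hence the convex hull of $\Pi$ contains the disk of radius $\sqrt3/2$ about $v$. So the convex hull of the enclosed points has perimeter at most $8-\pi\sqrt3<3$, and there are at most two of them.

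Consider the points of $Y^*\cup Z$ on or inside the cycle. Only $a$ and $b$ can lie on it, so there are at most four such points. By Observation~\ref{o:convex}, their convex hull has at least three vertices, all in $Y^*$. So it is a triangle $ayb$ with $z$ inside. Claim~\ref{c:tri}(a), summed along a sequence, shows that $c^*$ bounds the angle seen from $z$. Thus $c^*(a,y)+c^*(y,b)\ge6-\angle azb>4$, while $c^*(a,b)\le3$.
\end{proof}

More generally, parts (a) and (c) of Claim~\ref{c:tri} hold with $c^*(a,b)$ in place of $c(ab)$, for distinct $a,b\in K$ and distinct $z,z'\in Z$. Indeed, both left sides are at most $4$, and that of (a) satisfies the triangle inequality in $a,b$. For (c), apply (c) to the first step of a sequence and (a) at $z'$ to the remaining steps.

Let $G$ be the subgraph of the triangulation induced on $K$. Let $Z_0$ be the set of $4$-disks in its outer face, and let $Y_0$ be the set of points of $Y^*$ on the boundary of that face. We first show that
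\begin{equation}\label{e:outer0}
|Z_0|\le 6+\sum c^*(y,y'),
\end{equation}
where $y,y'$ run over cyclically consecutive points of $Y_0$. We may assume $|Z_0|\ge7$, and then $|Y_0|\ge2$.

Walk counterclockwise around the outer face of $G$ and list the Delaunay edges that leave $K$ into this face, directed from $K$ to $Z$. Consecutive edges in the list are two sides of a triangle, and the direction makes one full turn in total. A point of $Y_0$ is a leaf of a spanning tree of $G$, hence not a cut vertex. So the points of $Y_0$ are met once each, in their cyclic order. \emph{Mark} the listed edges that start in $Y_0$.

For consecutive marked edges $yz$ and $y'z'$, define the \emph{weight} of the step as the rotation of the direction from the first edge to the second, plus $c^*(y,y')$. The total weight is the right side of~\eqref{e:outer0}. Write $\eta=\eta(yz)$ and $\eta'=\eta(y'z')$. We claim that the weight is at least $|\eta-\eta'|$ if $z=z'$, and at least $(\frac12-\eta)+(\frac12-\eta')$ if $z\ne z'$.

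If $y=y'$, the weight is an angle of the Delaunay triangle $zyz'$. It exceeds $\frac12$, so Claim~\ref{c:tri}(b) gives the bound.

Otherwise let $z=z_1,\dots,z_j=z'$ be the successive ends of the listed edges during the step. Let $\Omega_i$ be the angle of the path $y,z_1,\dots,z_j,y'$ at $z_i$, taken on the side of these edges. All edges strictly inside this angle lead to $K\setminus Y^*$, so $\Omega_i\le3$ by Observation~\ref{o:convex}. Adding up the angles of the triangles shows that the rotation equals $T-3$, where $T=\sum(3-\Omega_i)$.
\begin{itemize}[nosep]
\item If $j=1$, the rotation is $-\angle yzy'$, and Claim~\ref{c:tri}(a) gives the bound.
\item If $j\ge2$ and $T\ge3$, the weight is at least $c^*(y,y')\ge1$.
\item If $j\ge2$ and $T<3$, the path is convex. So $z\ne z'$ and $\angle yzz'+\angle zz'y'=6-T$, and Claim~\ref{c:tri}(c) gives the bound.
\end{itemize}

Each point of $Z_0$ is the end of a marked edge from its parent, and $\eta=0$ on such an edge. Between two consecutive parent edges the end in $Z$ changes. So the weights between them add up to at least the length of a walk from $0$ to $\frac12$ and back, which is $1$. This proves~\eqref{e:outer0}.

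Each point of $Z\setminus Z_0$ is enclosed by the cycle of some non-tree edge $ab$ on the outer face of $G$. By Observation~\ref{o:hole}, different points give different edges, and inserting the enclosed point $y$ between $a$ and $b$ increases the sum in~\eqref{e:outer0} by at least $1$. Inserting the rest of $Y^*$ does not decrease it. This gives~\eqref{e:outer}.\qed

\section{Building curves for Lemma \ref{l:inner}}

\subsection{Gaps}

The \emph{far point} of a $2$-disk $u$ is $f_u=u+u/|u|$. It is at distance at least $1$ from every $v\in H$. Indeed, if $v\neq u$, then $u$ sees each of the at most two edges from $o$ to $v$ at an angle at most $1$, so $\angle vuf_u\ge1$.

Call the $3$-disks and the childless $1$-disks \emph{stations}. Cut the traversal of the tree on $K$ at each $2$-disk $u$, at the moment when it passes the direction of $f_u$. The pieces are called \emph{gaps}. Each station belongs to one gap; a child in the direction of $f_u$ is given to the following gap.

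Consider a gap from $u$ to $u'$, and let $x,x'$ be their parents. Apart from visits to stations, the gap is either the walk $u,x,u'$ (a \emph{sibling gap}) or the walk $u,x,o,x',u'$ (a \emph{source gap}). Write
\[
x=e(a_1),\quad u=x+e(a_2),\quad x'=e(b_1),\quad u'=x'+e(b_2),
\]
where $|a_2-a_1|\le2$ and $|b_2-b_1|\le2$. Here $b_1=a_1$ in a sibling gap, and $1\le b_1-a_1\le6$ in a source gap. The directions of $u$ and $u'$ are $\bar a=(a_1+a_2)/2$ and $\bar b=(b_1+b_2)/2$. Put
\[
\theta_i=b_i-a_i,\qquad s=\theta_1+\theta_2,\qquad
V=\begin{cases}3s-1&\text{in a sibling gap,}\\ \theta_1+3s-2&\text{in a source gap.}\end{cases}
\]
Always $V\ge3s-1$. Over all gaps, $\sum\theta_1=\sum\theta_2=6$. There are as many gaps as $2$-disks, and as many source gaps as $1$-disks with children. So, if $N$ is the number of stations,
\begin{equation}\label{e:budget}
\sum_{\text{gaps}}(V+s)=54-(|K|-1-N).
\end{equation}

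\subsection{Cutting corners}

Let $u=v_0,\dots,v_n=u'$ be the walk of a gap. Its \emph{spokes} are the segments $uf_u$ and $u'f_{u'}$ and the edges to its stations. They do not cross the walk, by Claim~\ref{c:tri}(d). Let $\omega_i$ be the outer angle at $v_i$, measured from the far point when $i=0$ or $i=n$. Put $\kappa_i=\kappa(v_{i-1}v_i)$ and $\Delta=\sum\delta(v_{i-1}v_i)$. Direct addition gives $\sum\omega_i=3n+s/2$.

Suppose that $\omega_i<\kappa_i+\kappa_{i+1}$ for some $0<i<n$. Then this corner has no spoke. The disks $B(v_{i-1})$, $B(v_i)$, $B(v_{i+1})$ have a common point, so they cover the triangle $v_{i-1}v_iv_{i+1}$. Hence the triangle contains no other vertex of the walk and no free end of a spoke. No edge of the walk and no spoke enters it, since it would have to cross one of the two old sides. So we may \emph{cut the corner}, that is, delete $v_i$. This creates no crossings and preserves both the order of the spokes and the formula for $\sum\omega_i$.

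The new edge is shorter than $2$, and $\Delta$ does not increase. To see the latter, let $\delta_1,\delta_2$ be the terms of the old edges. Only the case $\delta_1+\delta_2<3$ needs an argument, and there we note that opening the angle to $\kappa_i+\kappa_{i+1}$ would lengthen the new edge to $\ch(\delta_1+\delta_2)$.

When no corner can be cut, take at each vertex the arc of its circle that lies in the outer angle and outside the open unit disks about its neighbors in the walk. These arcs form a curve from $f_u$ to $f_{u'}$ that passes through the stations in order. Its length is
\begin{equation}\label{e:len}
\sum\omega_i-2\sum\kappa_i=s/2+\Delta.
\end{equation}

\subsection{Good gaps}

A gap is \emph{good} if there is a curve from $f_u$ to $f_{u'}$ with centers in $H$ such that:
\begin{itemize}[nosep]
\item it passes in order through all stations of the gap, except possibly one $1$-disk;
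\item twice its length, plus the number of omitted stations, is at most $V+s$.
\end{itemize}
The other gaps are \emph{bad}. By~\eqref{e:len}, a gap is good if $2\Delta\le V$.

\begin{claim}\label{c:bad}
A bad gap is a source gap with $s<8/3$, and none of its stations is a $1$-disk.
\end{claim}

\begin{proof}
In a sibling gap, $s\ge1$ and $\Delta\le\min(s,2)$, so $2\Delta\le V$. In a source gap, we cut the corner at $o$ first if $\theta_1<2$, and get $\Delta\le2+\min(\theta_1,2)$. If $s\ge8/3$, then $V\ge\theta_1+6\ge2\Delta$.

Now let $s<8/3$, and let a $1$-disk $v$ be a station of the gap. Then $\theta_1\ge2$. The curve from $u$ to $u'$ along $S(x)$, $S(o)$, $S(x')$ has length
\[
(a_1+2-a_2)+(\theta_1-2)+(b_2-b_1+2)=\theta_2+2\le s,
\]
and it passes through every such $v$. By Corollary~\ref{c:curve}, $v$ is unique, and it divides the curve into parts of lengths $\ell,\ell'\in[1,\frac53)$.

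Run the cutting procedure on the walk $u,x,o,v,o,x',u'$. The angles at $x$ and at the first $o$ add up to $\ell+2<4$. So the smaller of these two corners can be cut, and then the other one. The same holds on the side of $u'$. By Claim~\ref{c:num}(b),
\[
2\Delta\le2\delta(uv)+2\delta(vu')\le3(\ell+\ell')-2\le V-1.
\]
Thus the gap is good, with $v$ omitted.
\end{proof}

Fix a bad gap. Put $d=|uu'|$, $\sigma=b_1-a_2$ and $\sigma'=b_2-a_1$, so that $\sigma+\sigma'=s$. We have $\sigma\ge0$, since $b_1<a_2\le a_1+2$ would put $u$ in $B(x')$. Similarly $\sigma'\ge0$. Let $\gamma_0$ be the curve that runs from $u$ along $S(x)$ to $x+x'$ and then along $S(x')$ to $u'$; it also appears in~\cite{G}. Its arcs have lengths $\sigma$ and $\sigma'$, so
\begin{equation}\label{e:sd}
1\le\lambda(d)\le s<8/3.
\end{equation}

The triangle $ouu'$ has angle $s/2$ at $o$. Let $\zeta$ and $\zeta'$ be its angles at $u$ and $u'$. Define the \emph{elevation} of a point $u+e(a_3)$ of $S(u)$, and of a point $u'+e(b_3)$ of $S(u')$, by
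\begin{equation}\label{e:elev}
\alpha=\zeta'+\bar b-a_3,\qquad \beta=\zeta+b_3-\bar a.
\end{equation}
These are the angles between the radius and the segment $uu'$, counted as negative on the side of $o$. The far points have elevations $3-\zeta$ and $3-\zeta'$. A child of $u$ in the gap has $\bar a\le a_3\le a_2+2$ and differs from $o$, so its elevation lies in $(-\zeta,3-\zeta]$. The symmetric statement holds for $u'$.

\begin{observation}\label{o:long}
If no station of a bad gap has negative elevation, then $\lambda(d)>11/6$.
\end{observation}

\begin{proof}
Otherwise $d<2$, and the stations and far points have elevations at least $\kappa(d)$. The arcs of $S(u)$ and $S(u')$ between the far points and the elevation $\kappa(d)$ form a curve of length $s/2+\delta(d)$. By Claim~\ref{c:num}(b), $2\delta(d)\le3s-1\le V$, so the gap is good.
\end{proof}

\section{The local inequality implies Lemma \ref{l:inner}}

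A \emph{crossing} of a bad gap consists of an entry, an exit and a sequence of points of $K$. The \emph{entry} is either a child of $u$ in the gap or the point $f_u$. The \emph{exit} is either a child of $u'$ in the gap or the point $f_{u'}$. The stations of the gap that come after the entry and before the exit are called \emph{inner}. The sequence leads from the entry to the exit, with $u$ standing in for $f_u$ and $u'$ for $f_{u'}$, and it visits all non-buried inner stations in order. The \emph{price} of the crossing is
\[
1+\#\{\text{ends that are far points}\}+\#\{\text{inner stations}\}+\text{cost of the sequence}.
\]

\begin{claim}\label{c:local}
Every bad gap has a crossing whose price is at most
\[
W=2(\alpha^*+\beta^*)-6+V+0.15,
\]
where $\alpha^*$ and $\beta^*$ are the elevations of its entry and exit.
\end{claim}

\begin{proof}[Claim~\ref{c:local} implies Lemma~\ref{l:inner}]
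In each good gap take its curve. In each bad gap take the arc from $f_u$ to the entry and the arc from the exit to $f_{u'}$. Twice the total length of these two arcs is $6+s-2(\alpha^*+\beta^*)$, which together with $W$ gives $V+s+0.15$. By Corollary~\ref{c:curve} and Claim~\ref{c:num}(a), a step between two stations joined by a curve of length $\ell$ costs at most $2\ell-1$.

If there are no bad gaps, we get one closed curve. Visit its stations in order. Their number plus the cost is at most twice the length of the curve.

Otherwise we get as many curves as there are bad gaps, each running from an exit to the next entry. Let such a curve have length $\Lambda$, carry $n$ stations, and have $j$ ends that are far points. Visit its stations in order, starting or finishing at the corresponding $2$-disk when an end is a far point. A station at curve distance $\ell$ from $f_u$ is within $\mu(\ell+1)$ of $u$, so the step to $u$ costs at most $2\ell+1$. Hence
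\[
n+\text{cost}\le2\Lambda+1+j.
\]
This also holds for $n=0$, when $j=2$ and the two $2$-disks are within $\mu(\Lambda+2)$ of each other. Join these sequences by the crossings. The terms $1+j$ are covered by the first two terms of the prices.

In both cases we obtain a route. There are at most six bad gaps, so its cost $L$ satisfies $N+L\le\sum(V+s)+0.9$. By~\eqref{e:budget}, $|K|+L\le55.9$.
\end{proof}

\section{Proof of Claim \ref{c:local}}

\subsection{General observations}

Each statement below has a mirror image, obtained by exchanging primed and unprimed letters.

\begin{observation}\label{o:zeta}
If $\lambda(d)>11/6$, then $V-2\zeta\ge c(d)$. If $d\ge2$, then $V-2\zeta\ge2\lambda(d)-1$. If $s\ge2$ and $\sigma'<1$, then $\zeta\le1$.
\end{observation}

\begin{proof}
Adding the chords of the two arcs of $\gamma_0$ gives
\[
u'-u=\ch(\sigma)\,e\big(\bar a+\tfrac{3+\theta_1}2\big)+\ch(\sigma')\,e\big(\bar a+\tfrac{3+\theta_2}2\big).
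\]
The two directions differ by at most $2$. Hence $2\zeta$ lies between $3-\theta_1$ and $3-\theta_2$, and it is closer to the former if $\sigma>\sigma'$. Therefore
\[
V-2\zeta\ge V-3+\min(\theta_1,\theta_2)\ge\min(3s-3,\,4s-5),
\]
and the first two statements follow from~\eqref{e:sd} and Claim~\ref{c:num}(c). The third is clear if $\theta_2\ge1$. Otherwise $\theta_1>\theta_2$ and $\sigma>\sigma'$, so $2\zeta\le3-s/2\le2$.
\end{proof}

Call a point \emph{free} if it is at distance at least $1$ from $o,x,x',u,u'$. The triangle $oxu$ contains no free point. By Claim~\ref{c:tri}(d), a unit segment whose ends are at distance at least $1$ from $o,x,u$ misses the sides $ox$ and $xu$, and therefore also misses $ou$. The same holds for $ox'u'$. In particular, a station of negative elevation lies in the triangle $ouu'$.

\begin{observation}\label{o:hidden}
If a free point $q$ lies in the triangle $ouu'$, then
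\[
s\ge\lambda(qu)+\lambda(qu'),\qquad 6-\angle uqu'+|\eta(qu)-\eta(qu')|\le2+\min(\theta_1,2).
\]
\end{observation}

\begin{proof}
The path $u,o,u'$ winds around $q$ through the angle $6-\angle uqu'$. So do the path $u,x,o,x',u'$ and, if $\theta_1<2$, the path $u,x,x',u'$, since the triangles between these paths contain no free points. Summing Claim~\ref{c:tri}(a) along the edges gives the second inequality.

The first inequality is clear if $q\in\gamma_0$. Otherwise $\gamma_0$ winds through the same angle, because it differs from the path $u,x,o,x',u'$ by two sectors and a rhombus that avoid $q$. So $\gamma_0$ meets the ray from $q$ that is perpendicular to the line $uu'$ and points away from it, on the side of $o$. Distances to $u$ and $u'$ increase along this ray, so Corollary~\ref{c:curve} applied to the two parts of $\gamma_0$ finishes the proof.
\end{proof}

Suppose that $u$ has children in the gap. Let $w$ be the one of least elevation $\alpha$, and put $r=|wu'|$. Let $\varphi$ be the angle $uu'w$, taken with the sign of $\alpha$. Put $\Omega=3-\alpha-\varphi$; this is the angle $uwu'$ measured on the side of $o$. If $r<2$, put $k=1-\kappa(r)$, so that $c(r)=1+2k$.

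\begin{observation}\label{o:neg}
Let $\alpha<0$ and $\tau=\lambda(r)-1$. Then $r<\sqrt3$, and
\begin{gather*}
s\ge2+\tau,\qquad 4k\le3\tau,\qquad \Omega+k\le4,\\
V\ge\Omega+2+k+3\tau,\qquad 0\le\varphi-\alpha\le\tau/\sqrt3<\tfrac12.
\end{gather*}
\end{observation}

\begin{proof}
Observation~\ref{o:hidden} gives $s\ge2+\tau$. So $\tau<2/3$, $r<\sqrt3$ and $k=\eta(r)$. It also gives $\Omega+k\le2+\min(\theta_1,2)$, and the bound on $V$ follows. The inequality $4k\le3\tau$ is Claim~\ref{c:num}(b). By the law of tangents,
\[
\tan\frac{\varphi-\alpha}2=\frac{r-1}{r+1}\tan\frac{\Omega-3}2\le\frac{r-1}{2\sqrt3}.
\]
In our units this gives $\varphi-\alpha\le\frac3\pi(r-1)/\sqrt3\le\tau/\sqrt3$.
\end{proof}

\subsection{Stations on at most one side}

\case{Case 0: there are no stations.} Enter at $f_u$, exit at $f_{u'}$, and use the sequence $u,u'$. Since $s>11/6$, the price is at most $3+c(d)\le2s+2\le4s-1\le V+s\le W$.

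\medskip
Next suppose, by symmetry, that only $u$ has children in the gap. Enter at $w$, exit at $f_{u'}$, and use the sequence $w,u'$. We need
\begin{equation}\label{e:one}
2+c(r)\le2\alpha-2\zeta'+V+0.15.
\end{equation}

\case{Case 1a: $\alpha\ge0$.} Here $\lambda(d)>11/6$. If $d\le2$, then $r\le1+\mu(\alpha-\kappa(d))$, so $2+c(r)\le2\alpha+c(d)$. If $d>2$, then $r\le d-1+\mu(\alpha)$, so
\[
2+c(r)\le2r+1\le2\alpha+2\lambda(d)-1+0.08.
\]
Either way, Observation~\ref{o:zeta} gives~\eqref{e:one}.

\case{Case 1b: $\alpha<0$.} The left side of~\eqref{e:one} is $3+2k$. We use Observation~\ref{o:neg}. If $\sigma<1$, then $\zeta'\le1$, and
\[
2\alpha-2\zeta'+V\ge3-(\varphi-\alpha)+k+3\tau\ge3+2k.
\]
If $\sigma\ge1$, then~\eqref{e:elev} and $a_3\le a_2+2$ give
\[
2\alpha-2\zeta'+V\ge b_1+b_2-2a_2-4+V=4s+\sigma-6\ge3+4\tau\ge3+2k.
\]

\subsection{Stations on both sides}

Let $w'$ be the child of $u'$ of least elevation $\beta$. By symmetry, assume $\alpha\le\beta$.

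\case{Case 2a: $\alpha\ge\frac12$.} By Observation~\ref{o:long}, $d>\sqrt3$. The points of elevation $\frac12$ on the two circles are $d-\sqrt3$ apart, so $|ww'|\le d-\sqrt3+\alpha+\beta-0.96$. The crossing $w,w'$ has price at most
\[
2|ww'|\le2(\alpha+\beta)+2d-5.38.
\]
This is at most $W$, because $V\ge3d-1.06\ge2d+0.62$.

\medskip
From now on $\alpha<\frac12$. Then $r<2$: for $\alpha\ge0$ this follows from $d<2.69$ and $r^2\le1+d^2-\sqrt3\,d$. Also $\Omega>2$, since $|\varphi|\le|\alpha|$.

The points of $S(u')$ inside $B(w)$ are those with elevation within $\kappa(r)$ of $\varphi$. We have $\beta\ge\alpha>\varphi-\kappa(r)$; for $\alpha<0$ this uses Observation~\ref{o:neg}. Hence
\[
\beta=\beta_0+\varepsilon,\quad\text{where }\beta_0=\varphi+1-k\text{ and }\varepsilon\ge0.
\]
Note that $\alpha+\beta_0=4-\Omega-k$. The point $p^+\in S(u')$ of elevation $\beta_0$ lies on $S(w)$. So $|ww'|\le1+\mu(\varepsilon)$ and $c(ww')\le1+2\varepsilon$.

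\case{Case 2b: $V+0.15\ge2\Omega+2k$.} The crossing $w,w'$ has price at most $2+2\varepsilon\le W$.

\medskip
In the remaining cases we assume
\begin{equation}\label{e:fail}
V+0.15<2\Omega+2k.
\end{equation}

\begin{observation}\label{o:five}
We have $V+0.15\ge\Omega+2+5k$, $k<\frac12$ and $\Omega+k\le4$.
\end{observation}

\begin{proof}
For $\alpha<0$ this follows from Observation~\ref{o:neg}. Let $\alpha\ge0$, and put $t=\Omega-2\in(0,1]$. By the law of cosines, $d\ge(1+r)\sin(\Omega/2)=\ch(\Omega)+(r-1)\sin(\Omega/2)$. So Claim~\ref{c:num} gives
\[
V\ge3\lambda(d)-1\ge\Omega+2+h(k)\sin(\Omega/2),\qquad h(k)=\tfrac9\pi\big(\ch(1+2k)-1\big).
\]
We claim that $h(k)\sin(\Omega/2)+0.15\ge\min(5k,\,t+2k)$ for $0\le k\le1$. Since $h$ is concave, it suffices to check $k=0$, $k=t/3$ and $k=1$. The first is trivial. By concavity, $\sin(\Omega/2)\ge0.866+0.134t$ and $h(t/3)\ge t\,h(1/3)\ge1.524t$. The other two checks therefore follow from
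\[
t(0.347-0.204t)\le0.15,\qquad 2.864\,(0.866+0.134t)\ge t+1.85.
\]
Thus $V+0.15\ge\min(\Omega+2+5k,\,2\Omega+2k)$. By~\eqref{e:fail} the first term is the smaller one, which also gives $k<t/3\le\frac13$.
\end{proof}

\case{Case 2c: $w$ is the only child of $u$ in the gap.} Enter at $f_u$, exit at $w'$, and use the sequence $u,w,w'$. The price is at most $5+2\varepsilon$, so it suffices to show
\begin{equation}\label{e:two}
V-2\zeta+2\beta_0\ge5.
\end{equation}

First let $\alpha\ge0$, so that $\lambda(d)>11/6$. If $d\le2$, the point of $S(u')$ of elevation $1+\kappa(d)$ is at distance $1$ from the points of $S(u)$ of elevations $\kappa(d)$ and $1-\kappa(d)>\frac12$. The point $w$ lies between these two, so $\beta_0\ge1+\kappa(d)$. If $d>2$, the point of $S(u')$ of elevation $\kappa(d-1)$ is at distance $1$ from the points of $S(u)$ of elevations $0$ and $\kappa(d-1)>\frac12$. So $\beta_0\ge\kappa(d-1)\ge3-\lambda(d)$, by Claim~\ref{c:num}(a). Either way, Observation~\ref{o:zeta} gives~\eqref{e:two}.

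Now let $\alpha<0$. If $\sigma'<1$, then $\zeta\le1$, and Observation~\ref{o:neg} gives
\[
V-2\zeta+2\beta_0\ge5+(\varphi-\alpha)+3\tau-k\ge5.
\]
Suppose $\sigma'\ge1$. The segment $u'w$ is shorter than $\sqrt3$, so it cannot cross $ox'$ and does not enter the triangle $ox'u'$. Since $w$ lies in the triangle $ouu'$ and $|wx'|\ge1$, the direction of $w-u'$ is at least $b_2-3+\kappa(r)$. The direction of $p^+-u'$ is then at least $b_2-1-2k$. By~\eqref{e:elev},
\[
V-2\zeta+2\beta_0\ge V+2b_2-a_1-a_2-2-4k=4s+\sigma'-4-4k\ge5.
\]

\medskip
Finally, suppose that $u$ has another child in the gap. Let $w^-$ be the one preceding $w$, and write its elevation as $\alpha+1+\varepsilon^-$, where $\varepsilon^-\ge0$. Put $\xi=\varepsilon^-+\varepsilon$ and $g=\Omega-2-k$. Enter at $w^-$ and exit at $w'$, so that $w$ is the only inner station. By Observation~\ref{o:five}, $W\ge4-g+2k+2\xi$. So we need a sequence of cost at most
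\begin{equation}\label{e:three}
2-g+2k+2\xi.
\end{equation}

\case{Case 2d: $\xi\ge g$.} We have $c^*(w,w')\le1+2k+\varepsilon$. For $\varepsilon\le1$ this is Claim~\ref{c:tri}(e), and for $\varepsilon>1$ we pass through $u'$. Likewise $c^*(w^-,w)\le1+\varepsilon^-$. So the sequence $w^-,w,w'$ costs at most $2+2k+\xi$, which does not exceed~\eqref{e:three}.

\case{Case 2e: $\xi<g$.} We show that $w$ is buried, and then skip it.

Let $p^-\in S(u)\cap S(w)$ be the point of elevation $\alpha+1$. The counterclockwise arc of $S(w)$ from $p^-$ to $p^+$ has length $\omega=6-\Omega-1-\kappa(r)=2-g\ge0$. Together with the arcs $w^-p^-$ of $S(u)$ and $p^+w'$ of $S(u')$, it forms a curve of length $\omega+\xi<2$. By Corollary~\ref{c:curve}, it is covered by $B(w^-)\cup B(w')$.

Suppose that $q\in S(w)$ is at distance at least $1$ from all points of $K$. Then $q$ is not on this arc and not in $B(u)\cup B(u')$, so it lies inside the angle $\Omega$. The segment $wq$ misses $ou$ and $ou'$. Moreover, $q$ is not in the triangle $uwu'$, since $\angle uqw+\angle wqu'\le2+2k<3$. For either sign of $\alpha$, it follows that $q$ lies in the triangle $ouu'$.

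The ray $wq$ divides $\Omega$ into two angles, each at most $\Omega+k-1\le3$. So Claim~\ref{c:tri}(a), applied at $w$, gives $c(qu)+c(qu')\ge\Omega+k$. By Observation~\ref{o:hidden} and Claim~\ref{c:num}(b),
\[
3s-2\ge2\min(c(qu),2)+2\min(c(qu'),2)\ge2\min(\Omega+k,3).
\]
Since $s<8/3$, this forces $V>2\Omega+2k$, contrary to~\eqref{e:fail}. Hence $w$ is buried.

It remains to bound the cost of the sequence $w^-,w'$. The direction of $p^--u$ exceeds that of $p^+-u'$ by $2-\alpha-\beta_0=g+2k$, which lies in $(\xi,2]$. So the arcs $w^-p^-$ and $p^+w'$ have disjoint sets of directions, and the vector sum of their chords has length at most $\ch(\xi)$. Since $\omega+\xi<2$,
\[
|w^-w'|\le\ch(\omega)+\ch(\xi)\le\ch(\omega)+2\cos\tfrac{\omega+\xi}2\,\ch(\xi)=\ch(\omega+2\xi).
\]
So the cost is at most $\omega+2\xi=2-g+2\xi$, which does not exceed~\eqref{e:three}. This completes the proof of Claim~\ref{c:local}, and with it the proof of Theorem~\ref{t:main}.\qed

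\section{Proof of Theorem \ref{t:example}}

In this section angles are in degrees, $[t]$ is the unit vector of direction $t$, and a bar denotes reflection in the horizontal axis. Let $p=\arcsin\frac{\sqrt3-1}2\approx21.47$. Take the origin $o$, the points $[30]$, $[90]$, $[150]$, the points in the table, and all their reflections. The decimal coordinates are rounded.
\[
\begin{array}{ll@{\qquad}ll}
A=[30]+[p]&(1.797,\,0.866)&P_2=A+[60]&(2.297,\,1.732)\\
B=[90]+[60-p]&(0.782,\,1.623)&P_3=P_2+[120]&(1.797,\,2.598)\\
C=[90]+[120-p]&(-0.148,\,1.989)&P_4=B+[90]&(0.782,\,2.623)\\
D=[150]+[120-p]&(-1.014,\,1.489)&P_5=C+[90]&(-0.148,\,2.989)\\
E=[150]+[180-p]&(-1.797,\,0.866)&P_6=C+[150]&(-1.014,\,2.489)\\
F=E+[240]&(-2.297,\,0)&P_7=D+[150]&(-1.880,\,1.989)\\
P_0=A+[-60]&(2.297,\,0)&P_8=E+[150]&(-2.663,\,1.366)\\
P_1=A+[0]&(2.797,\,0.866)&P_9=P_8+[240]&(-3.163,\,0.5)
\end{array}
\]
By the choice of $p$, the points $F$ and $P_0$ lie exactly on the axis. The $19$-gon $\Pi=P_0P_1\dots P_9\bar P_9\dots\bar P_1$ has unit sides, except that $|P_3P_4|=|\bar P_3\bar P_4|=1.014\ldots$ The other $18$ points lie inside it. It is tiled by the following polygons and their reflections:
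\begin{itemize}[nosep]
\item the equilateral triangles at $o$, and the equilateral triangles $[90]BC$, $[150]DE$, $AP_0P_1$, $AP_1P_2$, $CP_5P_6$, $FP_9\bar P_9$;
\item the unit rhombi $[90]CD[150]$, $BP_4P_5C$, $CP_6P_7D$, $DP_7P_8E$, $EP_8P_9F$, whose smaller angles are $90-p$, $90-p$, $60$, $90-p$, $90$;
\item the convex unit pentagons $[30][-30]\bar AP_0A$ and $[210][150]EF\bar E$, all of whose angles are obtuse;
\item the heptagon $[30]AP_2P_3P_4B[90]$, whose shortest diagonal is $[30]B$, of length $1.12\ldots$
\end{itemize}

Sweep the sides of $\Pi$ to infinity as follows, and symmetrically below the axis.
\[
\setlength{\arraycolsep}{2.5pt}
\begin{array}{l|cccccccccc}
\text{side starting at}&P_0&P_1&P_2&P_3&P_4&P_5&P_6&P_7&P_8&P_9\\\hline
\text{its direction}&60&120&120&\approx178.6&180-p&210&210&240-p&240&270\\
\text{sweep direction}&0&0&60&60&60&120&120&120&180&180
\end{array}
\]
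Cut each half-strip into parallelograms by unit steps. All their angles lie in $[60,120]$. The half-strips leave six wedges of angle $60$, at $P_2$, $P_5$, $P_8$ and their reflections; tile these by unit equilateral triangles. The tiles fit together around every vertex and form a tiling of the plane.

In each tile, all vertices are at mutual distances at least $1$, and all sides are shorter than $1.02$. So a vertex is more than $\frac12$ away from every side of its tiles that does not contain it. The disk of unit diameter about a vertex therefore lies in the tiles at that vertex. Two overlapping disks would then have their centers at vertices of one tile, which is impossible. Thus the vertices of the tiling have mutual distances at least $1$.

The $18$ inner points and $15$ vertices of $\Pi$, including the apexes of the wedges, are within kissing distance $3$ of $o$. The four vertices $P_3,\bar P_3,P_9,\bar P_9$ are within kissing distance $4$. Count one ray from each vertex of $\Pi$, and each wedge without one of its rays. The number of vertices within kissing distance $n$ of $o$ is then at least
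\[
18+15(n-2)+4(n-3)+6\binom{n-2}2=3n(n+1)+1+(n-7).
\]
This proves Theorem~\ref{t:example}.\qed

\section{Discussion}

The least $n$ for which the triangular lattice fails to be optimal is now known to be $5$, $6$, $7$ or $8$. We do not know which. For $n=7$ the packing of Section~7 ties with the lattice.

\appendix
\section{Proofs of Claims \ref{c:num} and \ref{c:tri}}

\begin{proof}[Proof of Claim~\ref{c:num}]
On $[0,1]$ the function $\ch(t)-t$ is concave, vanishes at both ends, and has maximum $0.018\ldots$ Also $\ch'\le\pi/3$. This gives the statements on $\mu$ and $\lambda$. It also gives (a) for $d\ge2$, and then (b) and (c) for $d\ge2$ follow.

For $d\le2$ consider $\Phi(t)=\delta(\mu(t))$ on $[1,2]$. With $q=\sin\frac{t-1}2\in[0,\frac12]$,
\[
\Phi'(t)^2=\frac{1-q}{1/2-q}\cdot\frac{1+q}{3/2+q}.
\]
Both factors increase, so $\Phi$ is convex. Each of the linear bounds on $\Phi$ thus needs checking only at the ends of its range. The values are $\Phi(1)=1$, $\Phi(11/6)=2.243\ldots$, $\Phi(2)=3$, and $\Phi(t)=2$ at $t=\lambda(\sqrt3)=1.715\ldots$
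\end{proof}

\begin{proof}[Proof of Claim~\ref{c:tri}]
Let two sides $2\cos\kappa_1\le2\cos\kappa_2$ of a triangle, where $0\le\kappa_2\le\kappa_1\le1$, enclose an angle $Q$. Put $P=\kappa_1+\kappa_2$ and $D=\kappa_1-\kappa_2$. The third side $\ell$ satisfies
\begin{equation}\label{e:cos}
\ell^2=4+4\cos P\cos D-4(\cos P+\cos D)\cos Q.
\end{equation}
If $\kappa_1=1$, write $A=3-2\kappa_2$ and $Q=\kappa_2+\varepsilon$. Then
\begin{equation}\label{e:hinge}
\ell^2=3-2\cos\varepsilon+4\sin\tfrac\varepsilon2\,\sin\big(A-\tfrac\varepsilon2\big).
\end{equation}

(a) Let $Q=\angle azb$ and $D=|\eta(az)-\eta(bz)|$. If $D=0$, use $|ab|\ge\ch(Q)$. Since $c\ge1$, we may also assume $Q+D>1$, and then $Q>D$. Shorten the longer side at $z$ to at most $\sqrt3$. Then increase $P$, keeping $D$ and $Q$ fixed, until $\kappa_1=1$. Neither step increases the third side, the second one by~\eqref{e:cos}. Now~\eqref{e:hinge} applies with $A=1+2D\le2$ and $\varepsilon=Q+D-1$.

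If $\varepsilon\le2$, the right side of~\eqref{e:hinge} is at least its value at $A=1$, so $\ell\ge\ch(1+\varepsilon)$. For $2\le\varepsilon\le2+D$, the side $\ell$ is concave in $\varepsilon$. It is at least $2$ at the left end and equals $1+\ch(1+2D)\ge2+D$ at the right end, so $\ell\ge\varepsilon$. In both cases $c(ab)\ge1+\varepsilon=Q+D$.

(b) Suppose $|az'|\le\sqrt3$. The hypothesis then says $\angle zaz'<P-1$. For $Q=P-1$ and fixed $P$, the right side of~\eqref{e:cos} increases with $D$ and equals $1$ when $\kappa_1=1$. So $|zz'|<1$, a contradiction. Hence $|az'|>\sqrt3$, and the hypothesis gives $|az|<\sqrt3$ and $\angle zaz'<\kappa_1-\frac12\le\frac12$, where $\kappa_1=\kappa(az)$. The angle at $z'$ is acute, and by the law of sines its sine is less than
\[
2\cos\kappa_1\sin(\kappa_1-\tfrac12)=\sin(2\kappa_1-\tfrac12)-\tfrac12\le\tfrac12.
\]

(c) Denote the left side by $\Gamma$. Suppose $\angle zaz'\ge1-\eta(az)-\eta(az')$. Using $\angle zz'b\le\angle zz'a+\angle az'b$ and (a), we get
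\[
\Gamma\le\angle az'b+\eta(az')-\eta(bz')\le c(ab).
\]
The symmetric argument works at $b$, so we may assume that (b) applies to both $a$ and $b$. If $z$ is the farther of $z,z'$ from $a$, then $\angle azz'<\frac12=\eta(az)$ and $\Gamma\le1$. The same holds if $z'$ is the farther one from $b$. Otherwise $\angle azz'=3-t$ and $\angle zz'b=3-t'$ with $t,t'<1$. Projecting onto the line $zz'$ gives $|ab|\ge1+\cos t+\cos t'\ge3-(t+t')/2$. Hence $c(ab)\ge4-t-t'\ge\Gamma$.

(d) If the segments meet, then $azbz'$ is a convex, possibly degenerate, quadrilateral. Its angles at $z$ and $z'$ are at most $1$ by (a). So one of the other two angles is at least $2$, and $|zz'|\ge\sqrt3$.

(e) Apply~\eqref{e:hinge} with $A=c(r)\in[1,2]$. It gives
\[
\ell^2-\ch(A+\varepsilon)^2=(1-2\cos\varepsilon)(1-2\cos A)\le0.\qedhere
\]
\end{proof}

\end{document}
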